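\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frp{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Uniform discreteness and rationality of $F$-thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Blickle, Musta\c{t}\u{a} and Smith, the
$F$-thresholds of an ideal in a polynomial ring of characteristic
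$p$ form a discrete set of rational numbers. We show that the set
remains discrete if one takes together all ideals generated in
degree at most $d$, with any number of generators and in any number
of variables. We give explicit bounds, depending only on $c$ and
$d$, for the number of $F$-thresholds of such an ideal in $(0,c]$,
and for the period and preperiod of their base $p$ expansions. We
also show that the test ideal with exponent $c$ is determined by
the behavior of the ideal in codimension at most $cd$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fra$ be an ideal in $R=k[x_1,\ldots,x_n]$, where $k$ is an
$F$-finite field of characteristic $p>0$. The generalized test
ideals $\tau(\fra^t)$ of Hara and Yoshida \cite{HY} measure the
singularities of $\fra$, much as multiplier ideals do in
characteristic zero. They decrease as the real number $t$ grows.
The values of $t$ at which they drop are the \emph{$F$-jumping
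exponents} of $\fra$, or equivalently, its $F$-thresholds in the
sense of \cite{MTW}.

Blickle, Musta\c{t}\u{a} and Smith proved in \cite{BMS} that these
numbers are rational and have no accumulation point. Their proof is
effective. If $\fra$ has $m$ generators of degree at most $d$, then
it has at most $\binom{md+n}{n}$ jumping exponents in $(0,m]$, and
this number also bounds the period of their base $p$ expansions.
Discreteness and rationality were later extended to singular
varieties in \cite{BSTZ} and \cite{ST}. Estimates that are uniform
in $p$ for the reductions of a given ideal were obtained in
\cite{MZ}, and Sato \cite{Sato} proved the ascending chain
condition for $F$-pure thresholds on a fixed germ. In all of these
results the ambient dimension is fixed.

Here we show that the dimension plays no role, and neither does the
number of generators. Suppose that $\fra$ is generated in degree at
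most $d$, and let $c$ be a positive integer. According to
Theorem~\ref{main}, the number of $F$-jumping exponents of $\fra$
in $(0,c]$ is bounded by an explicit function of $c$ and $d$, which
is the same in every characteristic. Moreover, each such exponent
$\alpha$ satisfies
\[
p^a(p^b-1)\alpha\in\ZZ\quad\text{for some }0\leq a\leq 3(9d)^{cd}
\text{ and }1\leq b\leq (9d)^{cd}.
\]
Thus, once $p$ and $d$ are fixed, the $F$-thresholds of all such
ideals in all polynomial rings lie in one discrete set.

This is a uniformity statement of the kind predicted by Stillman's
conjecture, which Ananyan and Hochster \cite{AH} proved by placing
the generators of an ideal in a small subalgebra. Erman, Sam and
Snowden \cite{ESS} extended their theorem to a large class of
semicontinuous invariants, and explicit Stillman bounds are given
in \cite{CLM}. Those results need a bound on the number of
generators, and we do not use them.

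It is natural to try to localize at a prime of small height. In
characteristic zero, de Fernex, Ein and Musta\c{t}\u{a}
\cite{dFEM} showed that if an ideal generated by forms of degree
$d$ has log canonical threshold $c$, then its non-klt locus has
codimension at most $cd$. Baily \cite{Baily} proved an analog for
pairs that are sharply $F$-pure, and observed that it fails without
this hypothesis. In fact, the height cannot be bounded at all: for
$f=x_1^{p+1}+\cdots+x_n^{p+1}$, every jump in $(0,1)$ is supported
at the origin (see Example~\ref{fermat}).

What replaces a bound on heights is Proposition~\ref{key}. It says
that for large $q=p^e$, the $q$-th Frobenius root of a polynomial
of degree at most $rq$ does not change when the polynomial is
multiplied by a fixed ideal of height greater than $r$. It follows
that $\tau(\fra^c)$ depends only on $\fra$ in codimension at most
$cd$, although its own components may have much larger codimension.
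It also follows that after multiplying a jumping exponent by a
bounded power of $p$, one can detect the jump in bounded
codimension.

Our results concern one characteristic at a time. They do not
settle the conjecture in \cite{MTW} that the $F$-pure threshold
equals the log canonical threshold for infinitely many primes.

The paper has two further sections. In Section~\ref{sec.roots} we
recall what is needed from \cite{BMS}, prove
Proposition~\ref{key}, and apply it to test ideals.
Section~\ref{sec.main} contains the proof of the main theorem and
an example showing that the bounds must grow exponentially.

\section{Generalized test ideals in bounded degree}\label{sec.roots}

Throughout, $k$ is a field of characteristic $p>0$ with
$[k:k^p]<\infty$, and $R=k[x_1,\ldots,x_n]$. We write $R_{\leq D}$
for the space of polynomials of degree at most $D$. An ideal is
\emph{generated in degree at most $D$} if it has generators in
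$R_{\leq D}$; these need not be homogeneous. The letter $q$ always
stands for a power of $p$, and $d$ for a positive integer.

\subsection{Frobenius roots and test ideals}
For an ideal $\frb$, the Frobenius root $\frb^{[1/q]}$ is the
smallest ideal $J$ with $\frb\subseteq J^{[q]}$. Taking roots
commutes with sums of ideals. For $t>0$, the ideals
$(\fra^{\lceil tq\rceil})^{[1/q]}$ increase with $q$, and their
stable value is $\tau(\fra^t)$. A number $\alpha>0$ is an
$F$-jumping exponent of $\fra$ if
$\tau(\fra^t)\neq\tau(\fra^{\alpha})$ whenever $0<t<\alpha$. The
zero ideal has no such exponents, and we assume from now on that
$\fra\neq 0$.

We use the following results from \cite{BMS}.

\begin{proposition}\label{facts}
Let $\fra$ be a nonzero ideal in $R$, and let $t>0$.
\begin{enumerate}
\item[(1)] If $e_1,\ldots,e_l$ is a basis of $R$ over $R^q$ and
$g=\sum_j a_j^qe_j$, then $(g)^{[1/q]}=(a_1,\ldots,a_l)$.
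Frobenius roots commute with localization.
\item[(2)] There is $\epsilon>0$ such that
$\tau(\fra^t)=(\fra^j)^{[1/q]}$ whenever $t<j/q<t+\epsilon$.
\item[(3)] If $\fra$ has $m$ generators and $t\geq m-1$, then
$\tau(\fra^{t+1})=\fra\cdot\tau(\fra^t)$.
\item[(4)] If $\fra$ is generated in degree at most $d$, then
$\tau(\fra^t)$ is generated in degree at most $\lfloor td\rfloor$.
\item[(5)] Every bounded interval contains only finitely many
$F$-jumping exponents of $\fra$.
\end{enumerate}
\end{proposition}

These are, in order, Proposition~2.5 with Lemma~2.7,
Proposition~2.14, Proposition~2.25, Proposition~3.2 and Theorem~3.1
in \emph{loc.\ cit.} We record three standard consequences.

First, $\tau(\fra^t)$ is nonzero, so (4) gives $\tau(\fra^t)=R$ for
$t<1/d$. Hence every $F$-jumping exponent of an ideal generated in
degree at most $d$ is at least $1/d$.

Second, $\frb\subseteq J^{[qq']}$ if and only if
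$\frb^{[1/q']}\subseteq J^{[q]}$. Hence
$\frb^{[1/qq']}=(\frb^{[1/q']})^{[1/q]}$, and therefore
$\tau(\fra^{t/q})=\tau(\fra^t)^{[1/q]}$. If $\fra$ has $m$
generators, we combine this with (3) and get
\begin{equation}\label{recursion}
\tau(\fra^{(j+t)/q})=\left(\fra^j\cdot\tau(\fra^t)\right)^{[1/q]}
\quad\text{for all integers }j\geq 0\text{ and all }t>m-1.
\end{equation}

Third, let $R'=R[w_1,\ldots,w_l]$, and let
$g=\sum_{\nu}g_{\nu}w^{\nu}$, where $g_{\nu}\in R$ and all
$\nu_i<q$. Applying (1) to the basis of $R'$ formed by the elements
$e_jw^{\nu}$, we find that
\begin{equation}\label{variables}
(gR')^{[1/q]}=\sum_{\nu}(g_{\nu})^{[1/q]}R'.
\end{equation}
In particular, Frobenius roots and test ideals commute with the
extension $R\subseteq R'$. After localizing, they also commute with
$R\subseteq k(w_1)[x_1,\ldots,x_n]$. Both extensions are faithfully
flat, so they preserve strict inclusions of ideals. We may
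therefore add variables, or assume that $k$ is infinite, without
changing the $F$-jumping exponents.

\subsection{Multiplying by an ideal of large height}
We need a quantitative form of the condition that an ideal have
height greater than $r$. For $S\subseteq\{1,\ldots,n\}$, put
$B_S=k[x_i\mid i\notin S]$.

\begin{definition}
Let $r$ and $\delta$ be non-negative integers with $r\leq n$. An
ideal $\frc$ of $R$ is \emph{$(r,\delta)$-large} if, for every
subset $S$ with $r$ elements, $\frc$ contains a nonzero element of
$B_S$ of degree at most $\delta$.
\end{definition}

If $\frc$ is contained in no prime of height at most $r$, then it
is $(r,\delta)$-large for some $\delta$. Indeed, $R/\frc$ is then
zero or has dimension less than $n-r$, so none of the maps
$B_S\to R/\frc$ is injective.

The next proposition is the main ingredient in all that follows.

\begin{proposition}\label{key}
Let $\frc$ be an $(r,\delta)$-large ideal. If $g\in R$ satisfies
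$\deg(g)<(r+1)(q-\delta)$, then
\[
(\frc\cdot g)^{[1/q]}=(g)^{[1/q]}.
\]
\end{proposition}

\begin{proof}
We may assume that $g\neq 0$, so that $q>\delta$. For every $S$
with $r$ elements, choose a nonzero $u_S\in\frc\cap B_S$ of degree
at most $\delta$.

Call a monomial \emph{reduced} if all its exponents are less than
$q$. The reduced monomials form a basis of $R$ over
$A=k[x_1^q,\ldots,x_n^q]$. Let $P\subseteq R$ be the free
$A$-submodule spanned by those of degree less than
$(r+1)(q-\delta)$. Note that $g\in P$. We claim that the $A$-linear
map
\[
\Phi\colon P\to\bigoplus_S R,\qquad h\mapsto (u_Sh)_S,
\]
has a left inverse. Since $\Phi$ is a map of free modules of finite
rank, it suffices to show that $\Phi\otimes_AL$ is injective for
the residue field $L$ of every maximal ideal of $A$.

We have
\[
R\otimes_AL=L[x_1,\ldots,x_n]/(x_1^q-a_1,\ldots,x_n^q-a_n)
\]
for some $a_i\in L$. A nonzero element of $P\otimes_AL$ is
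represented by a nonzero $L$-linear combination $h$ of reduced
monomials of degree less than $(r+1)(q-\delta)$. Fix a monomial
order, and let $x^{\mu}$ be the leading monomial of $h$. By the
bound on its degree, at most $r$ of the exponents $\mu_i$ are at
least $q-\delta$. Choose $S$ containing the corresponding indices,
and let $x^{\nu}$ be the leading monomial of $u_S$. For $i\in S$ we
have $\nu_i=0$, while for $i\notin S$ we have $\mu_i<q-\delta$ and
$\nu_i\leq\delta$. Thus the leading monomial $x^{\mu+\nu}$ of
$u_Sh$ is reduced. The substitutions $x_i^q\mapsto a_i$ replace
every non-reduced monomial by a scalar multiple of a smaller one,
so they do not affect the coefficient of $x^{\mu+\nu}$. Hence
$u_Sh\neq 0$ in $R\otimes_AL$, and the claim follows.

We can therefore write $g=\sum_S\psi_S(u_Sg)$ for some $A$-linear
maps $\psi_S\colon R\to R$. Let $J=(\frc\cdot g)^{[1/q]}$. The
ideal $J^{[q]}$ is generated by elements of $A$, so every $\psi_S$
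preserves it. Since it contains all the $u_Sg$, it contains $g$.
This gives $(g)^{[1/q]}\subseteq J$, and the opposite inclusion is
clear.
\end{proof}

\subsection{Test ideals are determined in bounded codimension}
The conclusion of Proposition~\ref{key} is an equality. It can
therefore be applied any number of times without accumulating
powers of $\frc$, and this gives the following result.

\begin{theorem}\label{codim}
Let $\fra$ and $\frb$ be nonzero ideals in $R$ generated in degree
at most $d$, and let $c$ be a positive real number. Suppose that
$\fra R_{\frp}$ is contained in the integral closure of
$\frb R_{\frp}$ for every prime $\frp$ of height at most $cd$. Then
$\tau(\fra^c)\subseteq\tau(\frb^c)$.
\end{theorem}

\begin{proof}
Put $r=\lfloor cd\rfloor$. After adding variables we may assume
that $n\geq r$, and after replacing $\fra$ by $\fra+\frb$ we may
assume that $\frb\subseteq\fra$. The ideals
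$(\frb\fra^l:\fra^{l+1})$ increase with $l$. Fix $l\geq 1$ for
which they have reached their stable value $\frc$. If $\frp$ has
height at most $r$, then $\frb R_{\frp}$ is a reduction of
$\fra R_{\frp}$, so $\frc\not\subseteq\frp$. Hence $\frc$ is
$(r,\delta)$-large for some $\delta$.

Let $j=\lceil cq\rceil+l$. Since $cd<r+1$, we have
$jd<(r+1)(q-\delta)$ for $q\gg 0$. For $0\leq i<j-l$, the ideal
$\frb^i\fra^{j-i}$ is generated in degree at most $jd$, and
\[
\frc\cdot\frb^i\fra^{j-i}\subseteq\frb^{i+1}\fra^{j-i-1}.
\]
Applying Proposition~\ref{key} to each generator, we get
$(\frb^i\fra^{j-i})^{[1/q]}\subseteq
(\frb^{i+1}\fra^{j-i-1})^{[1/q]}$. Together, these inclusions give
\[
(\fra^j)^{[1/q]}\subseteq(\frb^{j-l}\fra^l)^{[1/q]}
\subseteq(\frb^{\lceil cq\rceil})^{[1/q]}\subseteq\tau(\frb^c).
\]
By Proposition~\ref{facts}(2), the left-hand side is $\tau(\fra^c)$
for $q\gg 0$.
\end{proof}

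\begin{corollary}\label{generators}
Suppose that $k$ is infinite and that $\fra$ is generated in degree
at most $d$. For every $c>0$ there is an ideal $\frb\subseteq\fra$,
generated by $\lfloor cd\rfloor+1$ polynomials of degree at most
$d$, such that $\tau(\frb^t)=\tau(\fra^t)$ for all $t\in(0,c]$.
\end{corollary}

\begin{proof}
Put $r=\lfloor cd\rfloor$, and let $\pi\colon Y\to\AA^n$ be the
blow-up of $\fra$. The elements of $\fra\cap R_{\leq d}$ generate
the invertible sheaf $\fra\cO_Y$. Since $k$ is infinite, we can
choose $r+1$ of them in turn so that each, as a section of this
sheaf, vanishes identically on no irreducible component of the
common zero locus of the preceding ones. Let $\frb$ be the ideal
they generate, and let $Z\subseteq Y$ be their common zero locus.
Then $Z$ is empty or has dimension at most $n-r-1$, so the closed
set $\pi(Z)$ contains no point of codimension at most $r$. Over its
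complement we have $\frb\cO_Y=\fra\cO_Y$, so there $\fra$ and
$\frb$ have the same integral closure. Now apply
Theorem~\ref{codim} with exponent $t$.
\end{proof}

\begin{remark}
In Theorem~\ref{codim} one cannot replace ``at most $cd$'' by
``less than $cd$''. Take $\fra=R$, $\frb=(x_1,\ldots,x_h)^d$ and
$c=h/d$. The two ideals agree at all primes of height less than
$h$. However,
$\frb^{\lceil cq\rceil}\subseteq(x_1^q,\ldots,x_h^q)$ for all $q$,
so $\tau(\frb^c)\neq R$.
\end{remark}

\begin{example}\label{fermat}
Let $f=x_1^{p+1}+\cdots+x_n^{p+1}$. Since $\tau(f^1)=(f)$,
Proposition~\ref{facts}(1) gives
\[
\tau(f^{1/p})=(f)^{[1/p]}=(x_1,\ldots,x_n).
\]
The hypersurface $f=0$ is smooth away from the origin, so there
$\tau(f^t)$ is trivial for all $t<1$. Thus $f$ has an $F$-jumping
exponent in $(0,1)$ that is seen at no prime of height less than
$n$, nor in the subalgebra $k[f]$. Note also that neither the
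height nor the projective dimension of $\tau(f^{1/p})$ is bounded
in terms of $\deg(f)$.
\end{example}

\section{Uniform discreteness and rationality}\label{sec.main}

We can now state the main theorem. None of the bounds in it
involves $n$ or $p$.

\begin{theorem}\label{main}
Let $k$ be an $F$-finite field of characteristic $p>0$, let
$\fra\subseteq k[x_1,\ldots,x_n]$ be an ideal generated in degree
at most $d$, and let $c$ be a positive integer.
\begin{enumerate}
\item[(1)] The ideal $\fra$ has at most $(4D)^{9D^2}$ $F$-jumping
exponents in $(0,c]$, where $D=(cd+1)(d+1)$.
\item[(2)] Let $N=(9d)^{cd}$. For every $F$-jumping exponent
$\alpha\leq c$ of $\fra$, there are integers $0\leq a\leq 3N$ and
$1\leq b\leq N$ such that $p^a(p^b-1)\alpha\in\ZZ$.
\item[(3)] If $\fra$ is generated by $m$ polynomials of degree at
most $d$, then the conclusion of {\rm (2)} holds for all its
$F$-jumping exponents, with $N=4^{md}$.
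\end{enumerate}
\end{theorem}

By (2), the exponents in $(0,c]$ have denominators less than
$p^{4N}$. This gives the following statement.

\begin{corollary}
Fix $p$ and $d$, and consider all ideals generated in degree at
most $d$, in all polynomial rings over $F$-finite fields of
characteristic $p$. The set of all their $F$-jumping exponents
meets every bounded interval in a finite set.
\end{corollary}

The proof of the theorem rests on two propositions. The first
bounds the denominators, and the second removes the dependence on
$p$ from the count in (1). Both use some linear algebra, with which
we begin.

For a subset $S\subseteq\{1,\ldots,n\}$ with $r$ elements, let
$K_S$ be the fraction field of $B_S$. If $V\subseteq R$ is a
finite-dimensional $k$-subspace, let $\rho_S(V)$ be the dimension
of the $K_S$-span of $V$ in $K_S[x_i\mid i\in S]$. If
$V\subseteq R_{\leq H}$, then $\rho_S(V)\leq\binom{H+r}{r}$.

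\begin{lemma}\label{linear}
Let $r$ and $H$ be positive integers.
\begin{enumerate}
\item[(1)] Let $B$ be a polynomial ring over $k$, and let
$g,g_1,\ldots,g_l$ be elements of $B[y_1,\ldots,y_r]$ of total
degree at most $H$. If $g$ lies in the span of the $g_j$ over the
fraction field of $B$, then $ug\in\sum_jBg_j$ for some nonzero
$u\in B$ of degree at most $H\binom{H+r}{r}$.
\item[(2)] Suppose that $k$ is infinite and $n\geq r$. Given
finitely many finite-dimensional subspaces $V\subseteq R$, there is
a linear change of coordinates after which each $\rho_S(V)$ is
independent of the $r$-element set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $g\neq 0$ and that the $g_j$ are
linearly independent over $B$. Their coefficients with respect to
the monomials in $y_1,\ldots,y_r$ form a matrix of rank
$l\leq\binom{H+r}{r}$, whose entries have degree at most $H$. By
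Cramer's rule, we may take for $u$ any nonzero $l\times l$ minor.

For (2), let $\gamma\in\GL_n(k)$. The number $\rho_S(\gamma V)$ is
the rank of a matrix whose entries are polynomials in the entries
of $\gamma$ and in the $x_i$ with $i\notin S$. It therefore takes
its largest value at all $k$-points of some nonempty open subset of
$\GL_n$. This largest value does not depend on $S$, because
$\GL_n(k)$ contains the permutation matrices. Since $k$ is
infinite, the finitely many open sets obtained from the various $V$
and $S$ have a $k$-point in common.
\end{proof}

A linear change of coordinates affects neither degrees nor
Frobenius roots, so we are free to make one before applying
Proposition~\ref{key}.

\begin{proposition}\label{residues}
Let $\fra$ be generated by $m$ polynomials of degree at most $d$,
and let $c$ be a positive integer. Put $M=\binom{md+cd}{cd}$. There
is a set $\Sigma$ of at most $M$ real numbers such that
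\[
q\alpha\in\Sigma+\ZZ
\]
for every $F$-jumping exponent $\alpha\leq c$ of $\fra$ and every
$q>M^3$.
\end{proposition}

\begin{proof}
Put $r=cd$ and $\delta=mdM$. Since $M\geq md+r$, we have
$(r+1)\delta\leq M^3$. We may assume that $k$ is infinite and
$n\geq r$.

For $t\in(m-1,m]$, let $V_t=\tau(\fra^t)\cap R_{\leq md}$. By
Proposition~\ref{facts}(4), this space generates $\tau(\fra^t)$.
The $V_t$ form a chain of subspaces of $R_{\leq md}$, so there are
only finitely many of them. Using Lemma~\ref{linear}(2), choose
coordinates in which $\rho(t):=\rho_S(V_t)$ does not depend on the
$r$-element set $S$. The function $\rho$ is non-increasing, with
values in $\{0,\ldots,M\}$. Let
\[
\Sigma=\{\beta\in(m-1,m]\mid \rho(t)>\rho(\beta)
\text{ for all }t\in(m-1,\beta)\}.
\]
The function $\rho$ is injective on $\Sigma$ and does not take the
value $M$ there. Hence $\Sigma$ has at most $M$ elements.

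Let $\alpha$ and $q$ be as in the statement. Since $\alpha\geq 1/d$
and $q>md$, we can write $q\alpha=j+\beta$, where $j\geq 0$ is an
integer and $\beta\in(m-1,m]$. Note that
$j+m=\lceil q\alpha\rceil\leq qc$.

Suppose that $\beta\notin\Sigma$, and choose $t\in(m-1,\beta)$ with
$\rho(t)=\rho(\beta)$. For every $S$, the spaces
$V_{\beta}\subseteq V_t$ then have the same $K_S$-span. If
$g\in V_t$, Lemma~\ref{linear}(1) shows that the ideal
$\frc=(\tau(\fra^{\beta}):g)$ is $(r,\delta)$-large. Let $h$ be a
product of $j$ of the given generators of $\fra$. Since
$q>(r+1)\delta$, we have
\[
\deg(hg)\leq(j+m)d\leq qr<(r+1)(q-\delta).
\]
Proposition~\ref{key} and (\ref{recursion}) now give
\[
(hg)^{[1/q]}=(\frc\cdot hg)^{[1/q]}\subseteq
\left(\fra^j\cdot\tau(\fra^{\beta})\right)^{[1/q]}
=\tau(\fra^{\alpha}).
\]
The products $hg$ generate $\fra^j\cdot\tau(\fra^t)$. Using
(\ref{recursion}) again, we obtain
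$\tau(\fra^{(j+t)/q})\subseteq\tau(\fra^{\alpha})$. As
$(j+t)/q<\alpha$, this contradicts the assumption that $\alpha$ is
an $F$-jumping exponent. Therefore $\beta\in\Sigma$.
\end{proof}

When $p>M^3$, this proposition alone bounds the number of jumping
exponents in $(0,c]$ only by $cpM$. To do better, we show that they
lie in a bounded number of intervals of length $m/p$. For this we
use Bernstein's functional equation, whose reduction modulo $p$ was
first applied to $F$-thresholds in \cite{MTW}. We need the equation
directly in characteristic $p$, with a bound on its order. The next
lemma obtains it by following the classical dimension count of
Bernstein \cite{Bernstein}, together with Joseph's proof of
Bernstein's inequality (see \cite[Chapters~9 and~10]{Coutinho}), in
degrees small enough for the characteristic not to interfere.

Let $f\in R$ be nonzero of degree at most $D$, where $D\geq 1$, and
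let $s$ be an indeterminate. The partial derivatives $\partial_i$
act on the free module of rank one $k(x_1,\ldots,x_n,s)f^s$ by
\[
\partial_i(gf^s)=\left(\partial_i(g)+sg\,\partial_i(f)/f\right)f^s.
\]
We write $f^{s+j}$ for $f^j\cdot f^s$. By induction on $|\nu|$, we
have $\partial^{\nu}f^{s+j}=G'f^{s+j-|\nu|}$ for some $G'\in R[s]$
of total degree at most $|\nu|D$. Consequently, if
$|\mu|+|\nu|\leq i$, then
\begin{equation}\label{degrees}
x^{\mu}\partial^{\nu}f^{s+j}=Gf^{s+j-i}
\quad\text{for some }G\in R[s]\text{ with }\deg(G)\leq 2iD.
\end{equation}
Assume that $n\geq D$, and put $L=k(x_{D+1},\ldots,x_n,s)$. Let $W$
be the Weyl algebra over $L$ on the generators
$x_1,\ldots,x_D,\partial_1,\ldots,\partial_D$; it acts on the above
module. Let $W_i\subseteq W$ be the $L$-span of the basis elements
$x^{\mu}\partial^{\nu}$ with $|\mu|+|\nu|\leq i$.

\begin{lemma}\label{bernstein}
Let $\ell=(12D^2)^D$. If $p>\ell$, then
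$f^s\in W_{4\ell D}\cdot f^{s+1}$.
\end{lemma}

\begin{proof}
All dimensions in this proof are over $L$. For $0\leq j\leq\ell$,
put
\[
U_{i,j}=W_if^{s+j}+W_if^{s+j+1}+\cdots+W_if^{s+\ell},
\]
and for $j<\ell$ put $Q_{i,j}=U_{i,j}/U_{i,j+1}$. By
(\ref{degrees}), every element of $U_{2\ell,0}$ has the form
$Gf^{s-2\ell}$, with $G\in L[x_1,\ldots,x_D]$ of degree at most
$5\ell D$. Hence
$\dim U_{\ell,0}\leq\dim U_{2\ell,0}\leq(6\ell D)^D$. It follows
that for some $j<\ell$ we have
\[
\dim Q_{\ell,j}+\dim Q_{2\ell,j}\leq\frac{2(6\ell D)^D}{\ell}
=2\left(\frac{\ell}{2D}\right)^D.
\]
For this $j$,
\[
\dim\Hom_L(Q_{\ell,j},Q_{2\ell,j})\leq
\left(\frac{\ell}{2D}\right)^{2D}<\binom{\ell+2D}{2D}
=\dim W_{\ell}.
\]
Every element of $W_{\ell}$ induces a linear map
$Q_{\ell,j}\to Q_{2\ell,j}$. Therefore some nonzero $P\in W_{\ell}$
induces the zero map, that is,
$P\cdot U_{\ell,j}\subseteq U_{2\ell,j+1}$.

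Choose a term $\lambda x^{\mu}\partial^{\nu}$ of $P$, with
$\lambda\neq 0$ and $|\mu|+|\nu|$ maximal. For each $i$, take
commutators $\mu_i$ times with $\partial_i$ and $\nu_i$ times with
$x_i$. This turns $P$ into the scalar $\pm\mu!\,\nu!\,\lambda$,
which is nonzero because $p>\ell$. Hence $1$ is a sum of elements
$P'PP''$ with $P',P''\in W_{\ell}$. Applying this to $f^{s+j}$, we
get
\[
f^{s+j}\in W_{\ell}\cdot U_{2\ell,j+1}\subseteq
W_{3\ell+\ell D}\cdot f^{s+j+1}\subseteq
W_{4\ell D}\cdot f^{s+j+1}.
\]
The substitution $s\mapsto s-j$ completes the proof.
\end{proof}

\begin{proposition}\label{firstdigit}
Let $f\in R$ be nonzero of degree at most $D$, where $D\geq 1$, and
put $\delta=(12D^2)^{(D+1)^2}$. If $p>(D+1)\delta$, then there are
at most $\delta$ integers $i$ with $0\leq i<p$ such that
\[
(f^i)^{[1/p]}\neq(f^{i+1})^{[1/p]}.
\]
\end{proposition}

\begin{proof}
We may assume that $k$ is infinite and $n\geq D$. With $\ell$ as in
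Lemma~\ref{bernstein}, put $E=4\ell D$ and $H=2ED$. We have
$p>\ell$, and
\begin{equation}\label{size}
H\binom{H+D}{D}\leq(H+1)^{D+1}\leq(12D^2\ell)^{D+1}=\delta.
\end{equation}
For multi-indices $\mu$ and $\nu$ in all $n$ variables, with
$|\mu|+|\nu|\leq E$, use (\ref{degrees}) to write
\[
x^{\mu}\partial^{\nu}f^{s+1}=G_{\mu,\nu}(x,s)f^{s+1-E},
\qquad\deg(G_{\mu,\nu})\leq H.
\]
Specializing $s$ to an integer $i$ with $0\leq i<p$, we get
\begin{equation}\label{special}
x^{\mu}\partial^{\nu}(f^{i+1})=G_{\mu,\nu}(x,i)f^{i+1-E}
\quad\text{in }R[1/f].
\end{equation}
Let $V_i\subseteq R_{\leq H}$ be the $k$-span of the
$G_{\mu,\nu}(x,i)$, and let $V_i'=V_i+kf^{E-1}$. The span of the
operators $x^{\mu}\partial^{\nu}$ with $|\mu|+|\nu|\leq E$ does not
depend on the choice of linear coordinates. By (\ref{special}),
neither do $V_i$ and $V_i'$. Using Lemma~\ref{linear}(2) with
$r=D$, choose coordinates in which all the numbers $\rho_S(V_i)$
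and $\rho_S(V_i')$ are independent of $S$.

By Lemma~\ref{bernstein}, $f^{E-1}$ lies in the $L$-span of the
$G_{\mu,\nu}$. We apply Lemma~\ref{linear}(1) with
$B=k[x_{D+1},\ldots,x_n,s]$. In view of (\ref{size}), there is a
nonzero $u\in B$ of degree at most $\delta$ such that
\[
uf^{E-1}\in\sum_{\mu,\nu}B\cdot G_{\mu,\nu}.
\]
At most $\delta$ of the polynomials $s-i$, with $0\leq i<p$, divide
$u$. It is enough to show that $(f^i)^{[1/p]}=(f^{i+1})^{[1/p]}$
when $s-i$ does not divide $u$.

For such an $i$, setting $s=i$ shows that
$\rho_S(V_i)=\rho_S(V_i')$ for $S=\{1,\ldots,D\}$. By our choice of
coordinates, the same holds for every $S$ with $D$ elements.
Lemma~\ref{linear}(1) and (\ref{size}) then imply that
$\frc=(V_iR:f^{E-1})$ is $(D,\delta)$-large.

Let $J=(f^{i+1})^{[1/p]}$. The ideal $J^{[p]}$ contains $f^{i+1}$
and is preserved by the partial derivatives. Multiplying the
inclusion $\frc\cdot f^{E-1}\subseteq V_iR$ by $f^{i+1-E}$ and
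using (\ref{special}), we get $\frc\cdot f^i\subseteq J^{[p]}$.
Finally,
\[
\deg(f^i)\leq pD<(D+1)(p-\delta),
\]
so Proposition~\ref{key} gives
$(f^i)^{[1/p]}=(\frc\cdot f^i)^{[1/p]}\subseteq J$. The opposite
inclusion is clear.
\end{proof}

We now put these results together.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $k$ is infinite and $\fra\neq 0$.

Suppose first that $\fra$ has $m$ generators of degree at most $d$,
and let $\alpha\leq c$ be an $F$-jumping exponent. Let $M$ and
$\Sigma$ be as in Proposition~\ref{residues}, and let $e_0$ be the
least integer with $p^{e_0}>M^3$. Note that
$e_0\leq 1+3\log_2M\leq 1+2M$. The $M+1$ numbers $p^e\alpha$, for
$e_0\leq e\leq e_0+M$, lie in $\Sigma+\ZZ$. As in the proof of
\cite[Proposition~3.8]{BMS}, two of them must differ by an integer.
Hence
\begin{equation}\label{denominator}
p^a(p^b-1)\alpha\in\ZZ\quad\text{for some }0\leq a\leq 3M
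\text{ and }1\leq b\leq M.
\end{equation}

For (3), note that if $\alpha>m$ is an $F$-jumping exponent, then
so is $\alpha-1$, by Proposition~\ref{facts}(3). We may thus assume
that $\alpha\leq m$, and apply (\ref{denominator}) with $c=m$. In
this case $M=\binom{2md}{md}\leq 4^{md}$.

For (2), put $r=cd$. By Corollary~\ref{generators}, we may assume
that $m=r+1$. Since $md+r\leq 3dr$ and $r!\geq(r/3)^r$, we have
$M\leq(3dr)^r/r!\leq(9d)^r$, and (\ref{denominator}) gives the
assertion.

For (1), we may again assume that $\fra=(g_1,\ldots,g_m)$, with
$m=cd+1$ and $\deg(g_l)\leq d$. Then $D=m(d+1)$. Since $c\leq m$,
it is enough to bound the number $T$ of $F$-jumping exponents in
$(0,m]$. Apply Proposition~\ref{residues} with $m$ in place of $c$,
so that now $M=\binom{2md}{md}\leq 4^D$. Put
$\delta=(12D^2)^{(D+1)^2}$, and note that $\delta\geq 4^{5D}$. We
will show that $T\leq 4^{5D}\delta$. This suffices, since
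$D\geq 2$ and therefore
\[
4^{5D}\delta\leq\delta^2\leq(4D)^{4(D+1)^2}\leq(4D)^{9D^2}.
\]

Suppose that $p\leq(D+1)\delta$, and choose $q$ with
$M^3<q\leq pM^3$. The set $\Sigma+\ZZ$ has at most $mqM$ elements
in $(0,mq]$. Hence
\[
T\leq mqM\leq m(D+1)\delta M^4\leq 4^{5D}\delta.
\]

Suppose now that $p>(D+1)\delta$. We pass to a principal ideal by
the familiar device of generic linear combinations (compare
\cite{HTW}). Let $R'=R[w_{j,l}\mid 1\leq j,l\leq m]$, and let
\[
f=\prod_{j=1}^m\left(w_{j,1}g_1+\cdots+w_{j,m}g_m\right)\in R'.
\]
This is a nonzero polynomial of degree at most $D$. If $0\leq i<p$,
then every $w_{j,l}$ occurs in $f^i$ with exponent less than $p$,
and the multinomial coefficients in the expansion of $f^i$ are
nonzero in $k$. Up to nonzero scalars, the coefficients of $f^i$ as
a polynomial in the $w_{j,l}$ are thus all the products of $mi$ of
the $g_l$. By (\ref{variables}),
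\[
(f^i)^{[1/p]}=I_iR',\quad\text{where }I_i=(\fra^{mi})^{[1/p]}.
\]
Proposition~\ref{firstdigit} implies that at most $\delta$ of the
inclusions $I_0\supseteq I_1\supseteq\cdots\supseteq I_{p-1}$ are
strict.

For $1\leq i\leq p-2$, the definition of the test ideals and
(\ref{recursion}) give
\[
I_{i+1}\subseteq\tau(\fra^{m(i+1)/p})\subseteq\tau(\fra^{mi/p})
=\left(\fra^{m(i-1)}\cdot\tau(\fra^m)\right)^{[1/p]}
\subseteq I_{i-1}.
\]
Hence the interval $(mi/p,\,m(i+1)/p]$ contains no $F$-jumping
exponent unless $I_{i-1}\neq I_{i+1}$. Allowing also for $i=0$ and
$i=p-1$, we see that the $F$-jumping exponents in $(0,m]$ lie in at
most $2\delta+2$ of these intervals. Since $p>M^3$, we can apply
Proposition~\ref{residues} with $q=p$. It shows that each interval
contains at most $mM$ exponents. We conclude that
\[
T\leq(2\delta+2)mM\leq 4^{5D}\delta,
\]
which completes the proof.
\end{proof}

\begin{remark}\label{quotient}
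The theorem also applies to regular subvarieties of affine space.
Let $I\subseteq\fra$ be an ideal of pure codimension $h$ such that
$R/I$ is regular. By \cite[Corollary~3.7]{BMS}, if $\alpha$ is an
$F$-jumping exponent of $\fra/I$, then $\alpha+h$ is one of $\fra$.
If $\fra$ is generated in degree at most $d$, it follows that
assertions (1) and (2) of Theorem~\ref{main} hold for $\fra/I$,
with $c+h$ in place of $c$ in the formulas for $D$ and $N$.
\end{remark}

\begin{example}
Let $d\geq 2$, and consider in $R=k[x_1,\ldots,x_c]$ the ideals
\[
I=(x_2-x_1^d,\ldots,x_c-x_{c-1}^d)\quad\text{and}\quad
\fra=I+(x_c^d).
\]
Then $R/I\simeq k[x_1]$, and $\fra/I$ is generated by $x_1^{d^c}$.
By the result quoted in Remark~\ref{quotient}, the numbers
$c-1+j/d^c$, for $1\leq j\leq d^c$, are $F$-jumping exponents of
$\fra$. Thus $\fra$ has at least $d^c$ of them in $(0,c]$.

Suppose that $p$ does not divide $d$, and take $j=1$. Any integer
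$b$ as in Theorem~\ref{main}(2) is then a multiple of the order of
$p$ modulo $d^c$. This order is at least $\kappa d^c$, where
$\kappa>0$ depends only on $p$ and $d$. For fixed $d$, the bound on
$b$ must therefore grow exponentially with $c$ in (2), and with $m$
in (3), as ours do. The bound in (1) is much larger than this
example requires, and we do not know whether it can be made
exponential in $c$.
\end{example}

\begin{thebibliography}{BSTZ}

\bibitem[AH]{AH}
T.~Ananyan and M.~Hochster, Small subalgebras of polynomial rings
and Stillman's conjecture, \emph{J. Amer. Math. Soc.} \textbf{33}
(2020), 291--309.

\bibitem[Ba]{Baily}
B.~Baily, On lower bounds for the $F$-pure threshold of
equigenerated ideals, arXiv:2506.18891.

\bibitem[Be]{Bernstein}
I.~N.~Bernstein, The analytic continuation of generalized functions
with respect to a parameter, \emph{Funct. Anal. Appl.} \textbf{6}
(1972), 273--285.

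\bibitem[BMS]{BMS}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, Discreteness and
rationality of $F$-thresholds, \emph{Michigan Math. J.} \textbf{57}
(2008), 43--61.

\bibitem[BSTZ]{BSTZ}
M.~Blickle, K.~Schwede, S.~Takagi and W.~Zhang, Discreteness and
rationality of $F$-jumping numbers on singular varieties,
\emph{Math. Ann.} \textbf{347} (2010), 917--949.

\bibitem[CLM]{CLM}
G.~Caviglia, Y.~Liang and C.~Meng, Explicit Stillman bounds for all
degrees, arXiv:2507.19617.

\bibitem[Co]{Coutinho}
S.~C.~Coutinho, \emph{A primer of algebraic $D$-modules}, London
Math. Soc. Student Texts 33, Cambridge University Press, 1995.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Bounds for log
canonical thresholds with applications to birational rigidity,
\emph{Math. Res. Lett.} \textbf{10} (2003), 219--236.

\bibitem[ESS]{ESS}
D.~Erman, S.~V~Sam and A.~Snowden, Generalizations of Stillman's
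conjecture via twisted commutative algebras, arXiv:1804.09807.

\bibitem[HY]{HY}
N.~Hara and K.~Yoshida, A generalization of tight closure and
multiplier ideals, \emph{Trans. Amer. Math. Soc.} \textbf{355}
(2003), 3143--3174.

\bibitem[HTW]{HTW}
D.~J.~Hern\'andez, P.~Teixeira and E.~E.~Witt, Frobenius powers,
\emph{Math. Z.} \textbf{296} (2020), 541--572.

\bibitem[MTW]{MTW}
M.~Musta\c{t}\u{a}, S.~Takagi and K.~Watanabe, $F$-thresholds and
Bernstein--Sato polynomials, in \emph{European Congress of
Mathematics}, Eur. Math. Soc., Z\"urich, 2005, 341--364.

\bibitem[MZ]{MZ}
M.~Musta\c{t}\u{a} and W.~Zhang, Estimates for $F$-jumping numbers
and bounds for Hartshorne--Speiser--Lyubeznik numbers,
\emph{Nagoya Math. J.} \textbf{210} (2013), 133--160.

\bibitem[Sa]{Sato}
K.~Sato, Ascending chain condition for $F$-pure thresholds on a
fixed strongly $F$-regular germ, \emph{Compos. Math.} \textbf{155}
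(2019), 1194--1223.

\bibitem[ST]{ST}
K.~Schwede and K.~Tucker, Test ideals of non-principal ideals:
computations, jumping numbers, alterations and division theorems,
\emph{J. Math. Pures Appl.} \textbf{102} (2014), 891--929.

\end{thebibliography}

\end{document}
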